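\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{SP}{Assumption (SP)}
\newtheorem*{DC}{Assumption (DC)}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\bK}{\mathbf K}
\newcommand{\one}{\mathbf 1}
\newcommand{\mm}{\mathsf m}
\newcommand{\vv}{\mathsf v}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\enspace}

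\title[Single-phase exponential random graphs of arbitrary sign]{Edge-count approximation and critical exponents for single-phase exponential random graphs with coefficients of arbitrary sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We approximate the law of the edge count in every dense exponential random graph model whose variational problem has a constant as its only maximizer. The coefficients may have either sign, and no nondegeneracy is assumed. Up to a relative error smaller than any prescribed power of $1/n$, the law is a marginal of a polynomial mean-field model for the degrees. When a one-variable row potential has a single nondegenerate maximum, this extends the critical approximations of Miao and Zhao to all signs. Otherwise new scales appear. An explicit model with pair interactions has a quartic variational function, but Gaussian fluctuations of order $n^{5/4}$. When the row potential has several maxima, the exponents vary continuously, and the set of fluctuation exponents of single-phase models is exactly $[1,2)$.
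\end{abstract}
\maketitle

\section{Introduction}
An exponential random graph model weights a graph on $n$ vertices by the exponential of a linear combination of subgraph counts. In the dense scaling, Chatterjee and Diaconis~\cite{CD}, building on~\cite{CV}, showed that a typical graph is close to a maximizer of a functional on graphons. We call a model \emph{single-phase} if the only maximizer is a constant $p$. Our subject is the distribution of the edge count $E$ in such a model.

Away from criticality, normal approximations on the scale $n$ were proved for nonnegative interaction coefficients by Fang, Liu, Shao and Zhao~\cite{FLSZ} and by Winstein~\cite{W}. Liu, Liu and Lu~\cite{LLL} obtained the optimal subcritical rate. They also allow negative coefficients, either under a Dobrushin condition or as small perturbations.

At criticality, Mukherjee and Xu~\cite{MX} treated the two-star model. Liu, Shao, Shi and Xu~\cite{LSSX} treated the edge--triangle model and disproved a conjecture of~\cite{BCM}. The most general result is that of Miao and Zhao~\cite{MZ}. For nonnegative interaction coefficients and a critical point of order $2m$, they prove a non-Gaussian approximation on the scale $n^{2-1/m}$ in a calibrated window. For uncalibrated perturbations of order $1/n$ they prove a Gaussian approximation on the scale $n^{(3m-2)/(2m-1)}$. Nonnegativity ensures that the potential governing the degree of one vertex, the \emph{row potential}, has a single nondegenerate maximum. Their conditional row estimates rest on this fact.

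We remove the sign condition and put nothing in its place. Theorem~\ref{thm:main} approximates the point probabilities of $E$ in every single-phase model, with relative error $O(n^{-A})$ for any $A$. It holds in every polynomially shrinking parameter window. Corollary~\ref{cor:finite} reduces the approximation to a bounded number of variables. What happens next depends on the row potential.
\begin{itemize}
\item If it has one nondegenerate maximum, both approximations of~\cite{MZ} hold for all signs, with the same rates (Corollary~\ref{cor:regular}).
\item If the maximum is degenerate, all $n$ degrees become critical together. Under the hypotheses of Theorem~\ref{thm:deg}, $E$ is Gaussian on the new scale $n^{3/2-1/(2m)}$, with rate $n^{-1/2}$. This already happens for pair interactions (Corollary~\ref{cor:pair}). In particular, the theorems of~\cite{MZ} are false if the sign condition is simply deleted.
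\item If there are several maxima, vertices of exceptional degree appear (Theorem~\ref{thm:nondeg}). They can produce \emph{every} real fluctuation exponent in $(1,2)$, with logarithmic corrections (Theorem~\ref{thm:exp}).
\end{itemize}
Thus no countable list of scales covers the single-phase regime. We do not classify all limit laws: outside Theorems~\ref{thm:nondeg} and~\ref{thm:deg} we have only the general formulas.

The proof adds Gaussian noise to the degrees and conditions on the noisy degrees and on $E$. This removes every critical direction. Auxiliary degree variables were used for the two-star model in~\cite{PN,MX}. A \L ojasiewicz inequality for graphons, together with a quantitative form of the row argument in~\cite[Lemma~A.5]{MZ}, localizes the conditional law. An edge-swapping identity then expands all its moments. This step borrows from the ratio method of Liebenau and Wormald~\cite{LW} and from the bootstrapping of loop equations for random matrices~\cite{BG}.

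Section~\ref{sec:main} states the results. Section~\ref{sec:rows} proves localization, Section~\ref{sec:exp} expands the conditional partition function, and Section~\ref{sec:proofs} proves the main results. The \L ojasiewicz inequality is proved in Appendix~\ref{app:loj}.

\section{Model and main results}\label{sec:main}
\subsection{The model and homomorphism counts}
Let $X$ be the adjacency matrix of a simple graph on $[n]$. Put $N=\binom n2$, $E=\sum_{i<j}X_{ij}$, $P=E/N$ and $\hat d_i=\sum_jX_{ij}/(n-1)$. Fix finitely many simple graphs $F_r$ without isolated vertices, with $v_r$ vertices and $e_r\ge1$ edges. For real coefficients $b_n=(b_{r,n})$, let
\begin{equation}\label{eq:model}
 \Pp_n(X)\propto e^{\cH_n(X)},\qquad \cH_n(X)=\sum_rb_{r,n}n^{2-v_r}\inj(F_r,X),
\end{equation}
where $\inj$ counts injective homomorphisms. The single edge is allowed, so the external field is one of the coefficients.

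\subsection{Variational problem and the row potential}
For a graphon $W$, let $\hom(F,W)$ be the homomorphism density and $d_W(x)=\int W(x,y)\,dy$. Let $I(x)=x\log x+(1-x)\log(1-x)$. For a fixed real vector $b$, put
\[
 T(W)=\sum_rb_r\hom(F_r,W),\qquad \Psi(W)=T(W)-\tfrac12\textstyle\int I(W).
\]
Write $\Phi(x)$ for the value of $\Psi$ at the constant graphon $x$.

\begin{SP}
The constant $p\in(0,1)$ is the only maximizer of $\Psi$, and $|b_n-b|=O(n^{-\delta})$ for some $\delta\in(0,1]$.
\end{SP}

As in~\cite{MZ}, the row potential is
\[
 J(q)=f(q)-I(q),\qquad f(q)=\sum_rb_r\sum_{v\in V(F_r)}p^{e_r-\deg v}q^{\deg v}.
\]
Replacing $p$ by $q$ on a set of rows of measure $\rho$ changes $\Psi$ by $\rho\{J(q)-J(p)\}+O(\rho^2)$. Hence $p$ maximizes $J$. By analyticity, and since $J'$ is infinite at $0$ and $1$, the maximizers form a finite set $\cQ=\{q_0=p,q_1,\dots,q_s\}\subset(0,1)$. Each has finite order.

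Fix $\lambda>\max_{[0,1]}|f''|$. The cost of edge density $p+u$ and degree profile $\vartheta$ is
\begin{equation}\label{eq:S}
 S(u,\vartheta)=\inf\Big\{\Psi(p)-\Psi(W)+\tfrac\lambda2\|d_W-\vartheta\|_2^2:\ \textstyle\int W=p+u\Big\}.
\end{equation}

\subsection{Approximation in the whole single-phase regime}
For an integer $k$ put $u=k/N-p$ and $\omega=(u,1/n,b_n-b)$. Let $\tau=n^{-\epsilon}$ and $\mathbb I_a=[q_a-\tau,q_a+\tau]$. Call a vector $\bK=(K_0,\dots,K_s)$ of nonnegative integers with sum $n$ \emph{admissible} if $n-K_0\le\tau^2n$. Write $\rho_a=K_a/n$ and $\rho=(\rho_1,\dots,\rho_s)$. Let $\Omega_\bK$ be the set of $\theta\in\R^n$ with exactly $K_a$ coordinates in $\mathbb I_a$ for every $a$. Let $\Omega$ be the union of these sets over admissible $\bK$. Put $\xi(y)=((y-p)^j)_{1\le j\le d}$ and $\bar\xi(\theta)=n^{-1}\sum_i\xi(\theta_i)$.

Throughout, $n$ is large. The symbol $c_n$ denotes a normalizing constant, which may change between formulas but never depends on $k$, $\theta$ or $\bK$.

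\begin{theorem}\label{thm:main}
Assume \textup{(SP)}. There are $B\ge2$ and $\epsilon_0>0$ such that the following holds for $0<\epsilon\le\epsilon_0$. First, $\Pp_n(|P-p|>\tau^B)\le e^{-n}$. Second, for every $A\geq1$ there are an integer $d$ and a polynomial $G$, both independent of $n$, such that
\begin{equation}\label{eq:main}
 \Pp_n(E=k)=\{1+O(n^{-A})\}\,c_n\int_\Omega\exp\{n^2G(\bar\xi(\theta);\omega)\}\,d\theta
\end{equation}
uniformly for $|u|\le\tau^B$.
\end{theorem}

The proof computes $G$ by a finite recursion, and Lemma~\ref{lem:ident} identifies its leading part with $-S$.

The dimension of the integral can be made bounded. Choose $\Lambda_0>0$ such that $\mathsf B=\Lambda_0\mathrm{Id}-\nabla_\xi^2G(0;0)$ is positive definite. For probability densities $\nu_a$ on $\mathbb I_a$, put $\bar\xi(\nu)=\sum_a\rho_a\int\xi\,d\nu_a$ and $\Ent\nu_a=-\int\nu_a\log\nu_a$. For $y\in\R^d$, consider the concave problem
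\[
 \mathcal F_n(\bK,y)=\max_\nu\Big\{n^2G(\bar\xi(\nu);\omega)-\tfrac12\Lambda_0n^2|\bar\xi(\nu)-y|^2+\sum_aK_a\Ent\nu_a\Big\}.
\]
Let $\Sigma_n(\bK,y)=\sum_aK_a\Cov_{\nu_a}(\xi)$ at its maximizer.

\begin{corollary}\label{cor:finite}
In the setting of Theorem~\ref{thm:main}, summing over admissible $\bK$,
\[
 \Pp_n(E=k)=\{1+O(\tau\log n)\}\,c_n\sum_\bK\binom n\bK\int_{\R^d}\frac{e^{\mathcal F_n(\bK,y)}\,dy}{\sqrt{\det(\mathrm{Id}+\mathsf B\Sigma_n(\bK,y))}}.
\]
\end{corollary}

\subsection{Nondegenerate row maxima}
\begin{theorem}\label{thm:nondeg}
In the setting of Theorem~\ref{thm:main}, suppose that $J''<0$ on $\cQ$. There is a smooth function $V$ near the origin such that
\[
 \Pp_n(E=k)=c_n\sum_\bK\binom n\bK\exp\big\{n^2V(\omega,\rho)+O(|\omega|+|\rho|^{1/2})\big\}.
\]
\end{theorem}

Below, distances are the sum of the Wasserstein and Kolmogorov distances.

\begin{corollary}\label{cor:regular}
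Assume \textup{(SP)} with $\delta=1$, $\cQ=\{p\}$ and $J''(p)<0$. There is a smooth $\mathcal F$, not depending on the sequence $(b_n)$, such that for $|u|\le\tau^B$,
\begin{equation}\label{eq:regular}
 \Pp_n(E=k)=c_n\exp\{n^2\Phi(p+u)+nC_n(u)+O(|u|+1/n)\},
\end{equation}
where $C_n(u)=\mathcal F(u)+\sum_rn(b_{r,n}-b_r)(p+u)^{e_r}$. Suppose further that $\Phi(p+u)-\Phi(p)\sim-a_\star u^{2m}/(2m)$ with $a_\star>0$ and $m\ge2$.
\begin{enumerate}
\item[(i)] If the numbers $\beta_{j,n}=n^{1-j/m}C_n^{(j)}(0)$, $1\le j\le m$, are bounded, then $n^{1/m}(P-p)$ is within $O(n^{-1/m})$ of the law with density proportional to $\exp\{-a_\star z^{2m}/(2m)+\sum_j\beta_{j,n}z^j/j!\}$.
\item[(ii)] If $|C_n'(0)|$ is bounded away from zero, then $\sqrt{\Var E}\asymp n^{(3m-2)/(2m-1)}$. The standardized edge count is within $O(n^{-1/(2m-1)})$ of $\mathcal N(0,1)$.
\end{enumerate}
\end{corollary}

The hypotheses of~\cite{MZ} imply (SP), $\cQ=\{p\}$ and $J''(p)<0$; see Proposition~A.3 and the proof of graph localization there. In that case~\cite{MZ} gives the relevant derivatives of $\mathcal F$ in closed form. We do not repeat that computation.

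\subsection{A degenerate row maximum}
\begin{DC}
Assumption (SP) holds with $\delta=1$ and $\cQ=\{p\}$. There are integers $m\ge1$ and $\ell\ge2$ such that
\[
 S(u,p+u+\varphi)\asymp u^{2m}+\textstyle\int\varphi^{2\ell}
\]
whenever $\int\varphi=0$ and $|u|+\|\varphi\|_\infty$ is small.
\end{DC}

\begin{remark}\label{rem:DC}
Let $\delta=1$ and $\Psi(p)-\Psi(W)\ge c\int(W-p)^4$ for all $W$. This is the gap that nonnegativity gives at a quartic critical point. Changing a small set of rows shows that $\cQ=\{p\}$. If $J''(p)<0$, Corollary~\ref{cor:regular} applies. If $\Phi''(p)=J''(p)=0$, then (DC) holds with $m=\ell=2$.

Indeed, the lower bound follows from Jensen's inequality. For the upper bound, expand $\Psi$ at $p$ in the direction $u+\varphi(x)+\varphi(y)$. The quadratic term is $\frac12\Phi''(p)u^2+\frac12J''(p)\int\varphi^2=0$. The cubic term vanishes by maximality, and H\"older's inequality bounds the rest.
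\end{remark}

We show below that, under (DC), the limit
\[
 Q(z,\mu)=-\lim_{r\downarrow0}r^{-1}S\big(r^{1/(2m)}z,\ p+r^{1/(2m)}z+r^{1/(2\ell)}\varphi\big)
\]
exists. It is a polynomial in $z$ and the moments $M_2,\dots,M_{2\ell}$ of the law $\mu$ of $\varphi$. Put
\[
 \psi(z)=\max_\mu\{Q(z,\mu)+\Ent\mu\},
\]
where $\mu$ ranges over centered probability densities with finite $2\ell$th moment. A maximizer $\mu$ is \emph{nondegenerate} if
\[
 \sum_{i,j}\frac{\partial^2Q}{\partial M_i\partial M_j}\int x^ih\,d\mu\int x^jh\,d\mu<\int h^2\,d\mu
\]
for every nonzero $h\in L^2(\mu)$ orthogonal to $1$ and $x$. This is automatic when $Q$ is concave in the moments.

\begin{theorem}\label{thm:deg}
Assume \textup{(DC)}. Suppose that $Q+\Ent$ has a unique maximizer $(z_*,\mu_*)$ and that $\mu_*$ is nondegenerate. Put $z=n^{1/(2m)}u$. There are an open interval $\mathcal O\ni z_*$ and functions $\psi_n\to\psi$ in $C^\infty(\mathcal O)$ such that $\Pp_n(n^{1/(2m)}(P-p)\notin\mathcal O)\le e^{-cn}$ and
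\begin{equation}\label{eq:deg}
 \log\frac{\Pp_n(E=k)}{\Pp_n(E=k')}=n\{\psi_n(z)-\psi_n(z')\}+O(|z-z'|+1/n),\qquad z,z'\in\mathcal O.
\end{equation}
If $\psi''(z_*)<0$, then
\[
 \E P=p+\{z_*+o(1)\}n^{-1/(2m)},\qquad \Var E\sim\frac{n^{3-1/m}}{4|\psi''(z_*)|},
\]
and the standardized edge count is within $O(n^{-1/2})$ of $\mathcal N(0,1)$.
\end{theorem}

Let $P_3$ be the two-star and $2K_2$ a pair of disjoint edges. Consider
\begin{equation}\label{eq:pair}
 \cH_n=-2E+\frac\beta n\inj(P_3,X)+\frac{1-\beta}{n^2}\inj(2K_2,X),
\end{equation}
with arbitrary $O(1/n)$ corrections to the three coefficients. The function $\Phi$ does not depend on $\beta$, and it has a quartic maximum at $1/2$.

\begin{corollary}\label{cor:pair}
The model \eqref{eq:pair} satisfies \textup{(SP)} for $\beta\le2$. For $\beta<2$, Corollary~\ref{cor:regular} applies with $m=2$. For $\beta=2$, the standardized edge count is within $O(n^{-1/2})$ of $\mathcal N(0,1)$, and
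\[
 \Var E\sim\frac{3M_2}{64M_4}\,n^{5/2}.
\]
Here $M_2,M_4$ are the moments of the self-consistent density $\mu_*\propto\exp(-\frac43x^4-8M_2x^2)$.
\end{corollary}

Thus the scales $n^{3/2}$ and $n^{4/3}$ give way to $n^{5/4}$, and no bounded calibration restores the quartic law. The value $\beta=2$ is the symmetry-breaking threshold found by Zhu~\cite{Z} for the two-star model constrained to edge density $1/2$.

\subsection{The range of fluctuation exponents}
\begin{theorem}\label{thm:exp}
\textup{(i)} Under \textup{(SP)}, $cn^2\le\Var E\le Cn^{4-c}$ for some $c,C>0$.

\textup{(ii)} Let $j\ge1$ be an integer and let $\gamma\in(2-1/j,2)$ be real. There are a model satisfying \textup{(SP)} with $\delta=1$, $p=1/2$ and $\Phi''(p)=0$, and numbers
\[
 \sigma_n\asymp n^\gamma(\log n)^{-(\gamma-2+1/j)},
\]
such that $(E-N/2)/\sigma_n$ converges, in law and with all moments, to the density proportional to $e^{-z^{2j}}$.
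\end{theorem}

The case $j=1$ and the Erd\H os--R\'enyi graph show that the limits of $\log\sqrt{\Var E}/\log n$ attained by single-phase models are exactly the numbers in $[1,2)$. Moreover, a non-Gaussian limit law no longer determines the scale.

\section{Localization and conditional row laws}\label{sec:rows}
In this section and the next, $b_n$ may be any vector close to $b$. Let $W_X$ be the step graphon of $X$ and let $\sigma=(I')^{-1}$ be the logistic function. We use the weighted counting lemma \cite[Lemma~A.1]{MZ}: for measurable $w_v:[0,1]\to[0,1]$,
\begin{equation}\label{eq:count}
 \Big|\int\prod_vw_v(z_v)\prod_{vv'\in E(H)}W(z_v,z_{v'})\,dz-p^{e(H)}\prod_v\int w_v\Big|\le e(H)\|W-p\|_\square.
\end{equation}
For $W=W_X$, restricting to injective maps costs $O(1/n)$.

\begin{lemma}\label{lem:loj}
There are $c>0$ and $L\ge1$ such that $\Psi(p)-\Psi(W)\ge c\|W-p\|_\square^L$ for every graphon $W$.
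\end{lemma}
The proof is given in Appendix~\ref{app:loj}.

\subsection{Noisy degrees}
Let $\theta_i$ be $\hat d_i$ plus an independent $\mathcal N(0,1/(\lambda n))$ variable. The joint density of $(E,\theta)$ is proportional to
\[
 Z(k,\theta)=\sum_{X:\,E=k}e^{\cH^\theta(X)},\qquad \cH^\theta=\cH_n-\frac{\lambda n}2\sum_i(\hat d_i-\theta_i)^2.
\]
Let $\Pp_{k,\theta}$ be the corresponding conditional law of $X$. For $\theta\in[-1,2]^n$ put
\[
 \eta=|\omega|+\frac1n\sum_i|\theta_i-p|,\qquad \kappa=\frac1{24L},\qquad t=\eta^\kappa.
\]
All estimates are uniform for $\eta$ below a small constant. Note that $\eta\ge1/n$. In statements about $\Pp_n(\cdot\mid E=k)$ we take $\eta=|\omega|$, and in statements about $\Pp_n$ we take $\eta=1/n+|b_n-b|$.

\begin{lemma}\label{lem:cut}
Under each of these three laws, $\|W_X-p\|_\square\le t^3$ with probability at least $1-e^{-n}$.
\end{lemma}
\begin{proof}
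We use a spectral net, as in~\cite{CoD}. Keep the $\lceil n^{2/3}\rceil$ eigenvalues of $X$ of largest modulus. The remainder has operator norm at most $n^{2/3}$. Round the retained eigenvalues and eigenvectors to multiples of $n^{-3}$. This partitions any set of graphs into $\exp\{O(n^{5/3}\log n)\}$ classes of operator-norm diameter $O(n^{2/3})$.

Let $\bar W$ be the mean of $W_X$ over a class. Every member is within $O(n^{-1/3})$ of $\bar W$ in cut norm. By subadditivity of entropy, the class has at most $\exp\{-\frac12n^2\int I(\bar W)\}$ members. Lemma~\ref{lem:loj} therefore gives
\[
 \sum_{\|W_X-p\|_\square>t^3}e^{\cH_n(X)}\le\exp\{n^2(\Psi(p)-c\eta^{1/8}+C\eta^{1/4})\}.
\]
Jensen's inequality under the uniform law on graphs with $k$ edges gives $Z(k,\theta)\ge\exp\{n^2(\Psi(p)-C\eta)\}$. Since $\cH^\theta\le\cH_n$, the claims follow.
\end{proof}

\subsection{Conditional row laws}
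The function $q\mapsto J(q)-\frac\lambda2(q-y)^2$ is strongly concave on $[0,1]$. Let $q(y)$ be its maximizer and $J_\lambda(y)$ its maximum. Both are smooth in $y$, and $J_\lambda'(y)=\lambda(q(y)-y)$. The maximizers of $J_\lambda$ are the points $q_a$. There
\begin{equation}\label{eq:Jl}
 q(q_a)=q_a,\qquad J_\lambda''(q_a)=\frac{\lambda J''(q_a)}{\lambda-J''(q_a)}\in(-\lambda,0].
\end{equation}
Summing over oriented edges $(v,v')$ of $F_r$, put
\[
 \Gamma(q,q')=\sum_rb_r\sum_{(v,v')}q^{\deg v-1}(q')^{\deg v'-1}p^{e_r+1-\deg v-\deg v'},
\]
so that $\Gamma(q,p)=f'(q)$. Define
\[
 \pi(y,y')=\sigma\big(\Gamma(q(y),q(y'))-\lambda(q(y)-y)-\lambda(q(y')-y')\big),\qquad \pi_{ij}=\pi(\theta_i,\theta_j).
\]
The equation for $q(y)$ gives $\pi(y,p)=q(y)$. Let $L_e$ be the change in $\cH^\theta$ when $X_e$ is switched from $0$ to $1$. It is bounded and does not depend on $X_e$.

\begin{lemma}\label{lem:rows}
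With $\Pp_{k,\theta}$-probability at least $1-Ce^{-\sqrt n}$,
\begin{equation}\label{eq:good}
 \max_i|\hat d_i-q(\theta_i)|+\max_e|L_e-I'(\pi_e)|\le Ct.
\end{equation}
With $\Pp_n(\cdot\mid E=k)$-probability at least $1-Ce^{-\sqrt n}$, $\max_i\{J(p)-J(\hat d_i)\}\le Ct^2$.
\end{lemma}
\begin{proof}
Fix $i\ne j$. Let $X^\circ$ be $X$ with all edges at $i$ and $j$ deleted. Let $x,y\in\{0,1\}^{n-2}$ be the two rows, with averages $\bar x,\bar y$. Put $f_i(q)=f(q)-\frac\lambda2\{(q-\theta_i)^2-\theta_i^2\}$. If $\|W_{X^\circ}-p\|_\square\le3t^3$, then
\begin{equation}\label{eq:split}
 \cH^\theta(X)=\cH^\theta(X^\circ)+nf_i(\bar x)+nf_j(\bar y)+O(nt^3).
\end{equation}
Indeed, \eqref{eq:count} handles the subgraph counts. The penalties at the other vertices $l$ change by at most $C+C\sum_l|\hat d_l(X^\circ)-\theta_l|=O(nt^3)$.

Let $z_l(r)$ be the sum of $e^{\cH^\theta(X^\circ)}$ over all $X^\circ$ with $l$ edges and $\|W_{X^\circ}-p\|_\square\le r$. Let $r\le3t^3$. For such a graph, \eqref{eq:count} shows that the mean of $L_e$ over its nonedges away from $i,j$ is $I'(p)+O(t^3)$. The same holds over its edges. The ratio of nonedges to edges is $(1-p)/p+O(t^3)$. Adding or deleting one edge, double counting and Jensen's inequality give
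\[
 z_{l\pm1}(r+2n^{-2})\ge e^{-Ct^3}z_l(r).
\]
Hence $z_{l'}(3t^3)\ge e^{-Cnt^3}z_l(2t^3)$ whenever $|l-l'|\le2n$. With \eqref{eq:split}, this gives, for every set $\mathcal B$ of row pairs,
\[
 \Pp_{k,\theta}\big((x,y)\in\mathcal B,\ \|W_X-p\|_\square\le t^3\big)\le e^{Cnt^3}\Pp^\circ(\mathcal B),\qquad \Pp^\circ\propto e^{nf_i(\bar x)+nf_j(\bar y)}.
\]

Under $\Pp^\circ$ the rows are independent, and $\bar x$ has weights $\exp\{n(f_i-I)(\bar x)+O(\log n)\}$. Given $\bar x$ and $\bar y$, the overlap is hypergeometric. So the averages of $x_l$, $y_l$ and $x_ly_l$ are within $Ct$ of $q(\theta_i)$, $q(\theta_j)$ and $q(\theta_i)q(\theta_j)$, except with probability $n^Ce^{-cnt^2}$. On this event, \eqref{eq:count} with weights $x_l,y_l,x_ly_l$ gives $L_{ij}=I'(\pi_{ij})+O(t)$. Since $nt^2\ge n^{11/12}$, Lemma~\ref{lem:cut} and a union bound prove \eqref{eq:good}.

Without the penalty the same comparison holds with $f_i=f$. Then $\Pp^\circ(J(p)-J(\bar x)>t^2)\le n^Ce^{-cnt^2}$, which gives the second claim.
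\end{proof}

\section{Expansion of the conditional partition function}\label{sec:exp}
In this section $\E$ refers to $\Pp_{k,\theta}$. Put $x=k/N$, $Y_e=X_e-\pi_e$ and $D=\max\{2,\max_re_r\}$.

\subsection{A preliminary moment bound}
\begin{lemma}\label{lem:moment}
For distinct edges $e_1,\dots,e_h$, we have $|\E Y_{e_1}\cdots Y_{e_h}|\le C_ht^{h/(2D)}$.
\end{lemma}
\begin{proof}
Put $\Xi_{ee'}=X_e(1-X_{e'})(1-\pi_e)x-X_{e'}(1-X_e)\pi_e(1-x)$. Its average over all $e'$ is $x(1-x)Y_e$. It therefore suffices to bound $\E\prod_a\Xi_{e_ae_a'}$ on average over independent uniform edges $e_1',\dots,e_h'$.

Call $e_a'$ a defect if $|\pi_{e_a'}-x|>t$, or if it equals some $e_l$ or an earlier $e_l'$. Given the earlier choices, this has probability at most $C\eta/t+C_hn^{-2}\le C_ht$. So at least $h/4$ defects occur with probability $O(t^{h/4})$.

Otherwise at least $h/2$ pairs $(e_a,e_a')$ have no defect and share no edge with another pair. Condition on the sums $X_{e_a}+X_{e_a'}$ for these pairs and on all other edges. Take as reference the law under which $X_{e_a}$ and $X_{e_a'}$ are independent with means $\pi_{e_a}$ and $x$, conditioned in the same way. Under it, the corresponding factors $\Xi$ are independent and centered.

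Mixed differences of $\cH^\theta$ of order at least two are $O(1/n)$. Suppose that some configuration compatible with the conditioning satisfies \eqref{eq:good}. Then the conditional density with respect to the reference law is the exponential of a polynomial of degree at most $D$, with coefficients $O(t)$. Expand the exponential. A term contributes only if it involves every selected pair, and this needs at least $h/(2D)$ factors. The remaining conditionings have total probability at most $Ce^{-\sqrt n}$.
\end{proof}

\subsection{Expansion of rooted counts}
A \emph{term} with distinct roots $i_1,\dots,i_v\in[n]$ is a random variable
\begin{equation}\label{eq:term}
 n^{-r}\sum_{i_{v+1},\dots,i_{v+r}}\phi(\theta_{i_1},\dots,\theta_{i_{v+r}};\omega)\prod_{aa'\in E(H)}Y_{i_ai_{a'}}.
\end{equation}
Here all indices are distinct, $H$ is a fixed simple graph on $[v+r]$, and $\phi$ is a fixed smooth function. The summed indices are called \emph{free}. An \emph{expression} is a finite sum of terms. It is \emph{deterministic} if none of its graphs has an edge.

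Expressions are closed under products, adding roots and averaging over a root. To see this, split the sums according to coincidences of indices and use $Y_e^2=\pi_e(1-\pi_e)+(1-2\pi_e)Y_e$. Every coincidence yields a factor $1/n$.

\begin{proposition}\label{prop:expand}
For every expression $\mathsf U$ and every integer $A\ge0$, there is a deterministic expression $\mathsf U_A$ with $\E\mathsf U=\mathsf U_A+O(\eta^A)$, uniformly in the roots.
\end{proposition}
\begin{proof}
The case $A=0$ is trivial. We assume the claim for $A$ and prove it for $A+1$.

\step{1. Weights.}
Say that \eqref{eq:term} has weight at least $e(H)+2j$ if $n^{-r}\sum|\phi|=O(\eta^j)$ uniformly in the roots. Let $\cE_w$ consist of the sums of terms of weight at least $w$ and of $n^{-1}$ times arbitrary expressions. Adding roots and averaging over a root preserve $\cE_w$. Also $\cE_w\cE_{w'}\subset\cE_{w+w'}$, provided no edge between two roots occurs in both factors.

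Write $\equiv$ for equality modulo $\cE_2$. Modulo $\cE_2$, we may replace $\omega$ by $0$, and $\theta_l$ by $p$ at each free index $l$. Put $\bar y_i=n^{-1}\sum_{l\ne i}Y_{il}$. Because $E=k$,
\begin{equation}\label{eq:ybar}
 N^{-1}\sum_eY_e=N^{-1}\sum_e(x-\pi_e)\equiv0.
\end{equation}

\step{2. The local field.}
Substituting $X=\pi+Y$ shows that $\Lambda_{ij}=L_{ij}-I'(\pi_{ij})$ is an expression with roots $i,j$ in which the edge $ij$ does not occur. Its deterministic terms sum to $0$ modulo $\cE_2$, by the definition of $\pi$ and since $\pi(y,p)=q(y)$. Collecting the one-edge terms and using \eqref{eq:ybar},
\[
 \Lambda_{ij}\equiv\alpha(\theta_i,\theta_j)\bar y_i+\alpha(\theta_j,\theta_i)\bar y_j,\qquad \alpha(y,y')=\partial_1\Gamma(q(y),q(y'))-\lambda.
\]

\step{3. The swap identity.}
Put $\zeta_e=X_ee^{-L_e}=(1-\pi_e)(1+Y_e/\pi_e)e^{-\Lambda_e}$. If $\Pi$ depends on neither $X_e$ nor $X_{e'}$, then
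\begin{equation}\label{eq:swap}
 \E[\Pi\zeta_e(1-X_{e'})]=\E[\Pi\zeta_{e'}(1-X_e)].
\end{equation}
Indeed, for $e\ne e'$ both sides equal the same sum over graphs with $k-1$ edges that avoid $e$ and $e'$.

Replace $e^{-\Lambda_e}$ by a Taylor polynomial of high degree. This gives an expression $\tilde\zeta_e$ with $\E|\zeta_e-\tilde\zeta_e|=O(\eta^{A+1})$, by \eqref{eq:good}. Define
\[
 \varepsilon_e=\frac{\pi_e}{(1-p)N}\sum_{e'}\{\tilde\zeta_e(1-X_{e'})-\tilde\zeta_{e'}(1-X_e)\},\qquad \bar\varepsilon_i=\frac1n\sum_{l\ne i}\varepsilon_{il}.
\]
We have $\tilde\zeta_e\equiv(1-\pi_e)(1+Y_e/\pi_e-\Lambda_e)$. Its average over $e$ is $\equiv1-p$, by \eqref{eq:ybar}. Hence
\[
 \varepsilon_e\equiv Y_e-\pi_e(1-\pi_e)\Lambda_e,\qquad \bar\varepsilon_i\equiv\{1+q(1-q)(\lambda-f''(q))\}\,\bar y_i,\quad q=q(\theta_i).
\]
The last coefficient is at least one, so we can solve for $\bar y_i$. Thus, for a smooth $\phi_0$,
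\begin{equation}\label{eq:solve}
 Y_{ij}=\varepsilon_{ij}+\phi_0(\theta_i,\theta_j)\bar\varepsilon_i+\phi_0(\theta_j,\theta_i)\bar\varepsilon_j+R_{ij},
\end{equation}
where $R_{ij}\in\cE_2$ has roots $i,j$.

\step{4. Iteration.}
Take a term $\mathsf U$ of weight at least $w$ that has an edge. Fix all its indices, and write its edge product as $Y_{ij}\Pi$. Substitute \eqref{eq:solve}. The edge $ij$ does not occur in $\Pi$, so $R_{ij}\Pi\in\cE_{e(H)+1}$.

Each of the three $\varepsilon$ terms is an average over pairs $(e,e')$. By \eqref{eq:swap}, the pairs for which neither edge occurs in $\Pi$ contribute $O(\eta^{A+1})$ to the expectation. The other pairs contribute $n^{-1}$ times an expression. Summing over the free indices, we obtain
\[
 \E\mathsf U=\E\mathsf U'+O(\eta^{A+1}),\qquad \mathsf U'\in\cE_{w+1}.
\]
The induction hypothesis handles the terms with a factor $n^{-1}\le\eta$. Set the deterministic terms aside and repeat on the rest. By Lemma~\ref{lem:moment}, a term of weight at least $w$ has expectation $O(t^{w/(2D)})$. This is $O(\eta^{A+1})$ after finitely many rounds.
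\end{proof}

\subsection{The effective potential}
Let $\mu_\theta$ be the empirical measure of $\theta$. For a function $\vartheta:[0,1]\to[-1,2]$, let $\mu_\vartheta$ be its law.

\begin{proposition}\label{prop:Z}
For every $A\ge4$ there are an integer $r$ and a smooth function $g$ such that
\begin{equation}\label{eq:Z}
 \log Z(k,\theta)=c_n+n^2\cG(\mu_\theta;\omega)+O(n^2\eta^A),\qquad \cG(\mu;\omega)=\int g(y;\omega)\,\mu^{\otimes r}(dy).
\end{equation}
We may assume that $\cG(\delta_p;\omega)=0$ when $u=0$.
\end{proposition}
\begin{proof}
Apply Proposition~\ref{prop:expand} to $\partial_{\theta_i}\log Z=\lambda n\E(\hat d_i-\theta_i)$. By inclusion--exclusion, a deterministic expression with root $i$ has the form $\int\phi(\theta_i,y;\omega)\,\mu_\theta^{\otimes r}(dy)$. Integrating along the segment from $p\one$ to $\theta$ gives the required form for $\log Z(k,\theta)-\log Z(k,p\one)$.

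Next, double counting gives
\[
 (N-k+1)Z(k-1,p\one)=Z(k,p\one)\sum_e\E\zeta_e.
\]
By Proposition~\ref{prop:expand} and Taylor's formula, $\log\{Z(k,p\one)/Z(k-1,p\one)\}$ is a polynomial in $\omega$ up to $O(\eta^A)$. Sum this from an integer nearest to $Np$. The partial sums of a polynomial in $u$ over a lattice of spacing $1/N$ equal $N$ times a polynomial in $(u,1/N)$, plus a constant. This proves \eqref{eq:Z}. The normalization is absorbed into $c_n$.
\end{proof}

Let $\phi_{\mu,\omega}(y)$ be the first variation of $\cG(\cdot;\omega)$ at $\mu$, defined up to an additive constant. Let $\Phi_{b'}$ be $\Phi$ with coefficients $b'$.

\begin{lemma}\label{lem:ident}
\textup{(a)} $\phi_{\delta_p,0}=J_\lambda$.

\textup{(b)} $\cG(\mu_\vartheta;u,0,0)=-S(u,\vartheta)+O((|u|+\|\vartheta-p\|_1)^A)$.

\textup{(c)} $\cG(\delta_{p+u+y};u,0,b'-b)=\Phi_{b'}(p+u)-\Phi_{b'}(p)-\frac\lambda2y^2+O((|u|+|y|+|b'-b|)^A)$.
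\end{lemma}
\begin{proof}
For (a), take $b_n=b$, $u=O(1/n)$ and $\theta=(y,p,\dots,p)$, so that $\eta=O(1/n)$. By \eqref{eq:good}, $n^{-1}\partial_y\log Z\to J_\lambda'(y)$ uniformly. Integrate in $y$ and compare with \eqref{eq:Z}.

Now fix $b_n=b'$, let $k/N\to p+u$, and let $\theta_i$ be the mean of $\vartheta$ on $((i-1)/n,i/n]$. Then
\begin{equation}\label{eq:ld}
 n^{-2}\log Z(k,\theta)\to\sup\Big\{\Psi_{b'}(W)-\tfrac\lambda2\|d_W-\vartheta\|_2^2:\textstyle\int W=p+u\Big\}.
\end{equation}
The upper bound follows from the partition in Lemma~\ref{lem:cut}; within a class the degree function varies by $O(n^{-1/3})$ in $L^2$. The lower bound is the usual one~\cite{CV}: sample independent edges from the block averages of $W$, and correct the edge count by changing $o(n^2)$ edges. Subtract the case $u=0$, $\vartheta=p$ and use \eqref{eq:Z}. This gives (b).

For (c), we show that the constant $x=p+u$ attains the supremum in \eqref{eq:ld} when $\vartheta$ is constant and $(u,b')$ is near $(0,b)$. We may take $\vartheta=x$, since adding $y$ subtracts $\lambda y^2/2$. Let $x+w$ be a maximizer. As $(u,b')\to(0,b)$, Lemma~\ref{lem:loj} gives $\|w\|_\square\to0$. Then $\int I(x+w)\to I(p)$, and so $\|w\|_2\to0$.

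Expand the energy in the densities $\hom(H,w)$. Graphs with an isolated edge contribute zero. The remaining stars contribute a second-order Taylor remainder of $f$, with $(x,b')$ in place of $(p,b)$. This is at most $\frac\lambda2\|d_w\|_2^2$. Every other $H$ contains a triangle, a three-edge path or two disjoint two-stars, and contributes $O(\|w\|_2^3)$. The entropy costs at least $\|w\|_2^2$. Hence $w=0$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}
\subsection{Proof of the general approximation}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L'$ be the largest order of a maximum of $J$. Take $B=3L'/\kappa$ and $\epsilon_0=\kappa\delta/B$. These depend only on $L$, $L'$ and $\delta$. The tail bound follows from Lemma~\ref{lem:cut}.

Let $|u|\le\tau^B$ and condition on $E=k$. Then $t=O(\tau^{3L'})$. By Lemmas~\ref{lem:cut} and~\ref{lem:rows}, outside an event of probability $Ce^{-\sqrt n}$, every $\hat d_i$ is within $O(\tau^3)$ of $\cQ$ and $\sum_i|\hat d_i-p|=O(n\tau^3)$. All noise variables are smaller than $\tau/2$ outside a similar event. Hence $\theta\in\Omega$, and
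\begin{equation}\label{eq:restrict}
 \Pp_n(E=k)=\{1+O(e^{-\sqrt n})\}\,c_n\int_\Omega Z(k,\theta)\,d\theta.
\end{equation}
On $\Omega$ we have $\eta=O(\tau)$. Apply \eqref{eq:Z} with a sufficiently large exponent. Replace $g$ by a polynomial that has the same derivatives up to high order on $\cQ^r\times\{0\}$. Then $\cG$ becomes a polynomial in $\bar\xi(\theta)$ and $\omega$, and the total error in the exponent is $O(n^{-A})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Multiply the integrand in \eqref{eq:main} by the constant $\int\exp\{-\frac12\Lambda_0n^2|\bar\xi(\theta)-y|^2\}\,dy$. Fix $y$ and an assignment of the coordinates to the intervals $\mathbb I_a$. Put $G_y=G-\frac12\Lambda_0|\cdot-y|^2$. All relevant moment vectors are $O(\tau)$, so the Hessian of $G_y$ is $-\mathsf B+O(\tau)$.

The maximizing density $\nu_a$ is proportional to $\exp\{n\nabla G_y(\bar\xi(\nu))\cdot\xi\}$. Changing measure to the product of these densities gives
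\[
 \int e^{n^2G_y(\bar\xi(\theta))}\,d\theta=e^{\mathcal F_n}\,\E\exp\{-\tfrac12(1+O(\tau))\mathsf S^{\mathsf T}\mathsf B\mathsf S\}.
\]
Here $\mathsf S=n(\bar\xi(\theta)-\bar\xi(\nu))$ is a sum of independent centered vectors of size $O(\tau)$, with covariance $\Sigma_n$.

For $\mathsf B'=(1\pm C\tau)\mathsf B$, we have $\E e^{-\mathsf S^{\mathsf T}\mathsf B'\mathsf S/2}=\E e^{iw\cdot\mathsf S}$ with an independent $w\sim\mathcal N(0,\mathsf B')$. For $|w|\le\log n$, the conditional expectation given $w$ is $\exp\{-\frac12(1+O(\tau\log n))w^{\mathsf T}\Sigma_nw\}$. It differs from $e^{-w^{\mathsf T}\Sigma_nw/2}$ by at most $C\tau\log n\,e^{-w^{\mathsf T}\Sigma_nw/4}$. Integration over $w$ gives $\{1+O(\tau\log n)\}\det(\mathrm{Id}+\mathsf B\Sigma_n)^{-1/2}$. The region $|w|>\log n$ is negligible, because the determinant is at most $n^C$.
\end{proof}

\subsection{Proof for nondegenerate row maxima}
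\begin{proof}[Proof of Theorem~\ref{thm:nondeg}]
By \eqref{eq:restrict}, it suffices to prove that
\begin{equation}\label{eq:perK}
 \int_{\Omega_\bK}Z(k,\theta)\,d\theta=c_n\binom n\bK\exp\{n^2V(\omega,\rho)+O(|\omega|+|\rho|^{1/2})\}
\end{equation}
for admissible $\bK$ and $|\omega|=O(\tau^2)$.

\step{1. Centering.}
Put $\mu^*=\sum_a\rho_a\delta_{y_a}$ and solve $\phi_{\mu^*,\omega}'(y_a)=0$ for $0\le a\le s$. At $(\omega,\rho)=0$ a solution is $y_a=q_a$. The Jacobian there is triangular. By Lemma~\ref{lem:ident}(a) and (c), its diagonal entries are $-\lambda$ and $J_\lambda''(q_a)<0$ for $a\ge1$. So $y_a=q_a+O(|\omega|+|\rho|)$ is a smooth function of $(\omega,\rho)$.

Fix the assignment of coordinates to intervals. Put $\varphi_i=\theta_i-y_a$ for $\theta_i\in\mathbb I_a$, and $\mm_{a,j}=n^{-1}\sum_{\theta_i\in\mathbb I_a}\varphi_i^j$. Taylor expansion of $g$ gives
\[
 \cG(\mu_\theta;\omega)=\cG(\mu^*;\omega)-\frac12\sum_a\varkappa_a\mm_{a,2}-\frac12\sum_{a,a'}\beta_{aa'}\mm_{a,1}\mm_{a',1}+\mathcal R+O(n^{-3}).
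\]
Here $\mathcal R$ is a polynomial in the $\mm_{a,j}$ whose monomials have degree at least three in $\varphi$. All coefficients are smooth in $(\omega,\rho)$. At the origin, \eqref{eq:Jl} and Lemma~\ref{lem:ident} give
\begin{equation}\label{eq:beta}
 \varkappa_a=-J_\lambda''(q_a)>0,\qquad \beta_{00}=\lambda-\varkappa_0>0.
\end{equation}
Set
\begin{equation}\label{eq:V}
 V=\cG(\mu^*;\omega)-\frac1{2n}\sum_{a=0}^s\rho_a\log\varkappa_a.
\end{equation}

\step{2. The Gaussian integral.}
Substitute $\varphi_i=x_i/\sqrt{n\varkappa_a}$. The integral becomes $c_ne^{n^2V}$ times the standard Gaussian expectation of $e^{\mathsf N+R}$ over a box. Here $\mathsf N=-\frac12n^2\sum\beta_{aa'}\mm_{a,1}\mm_{a',1}$ and $R=n^2\mathcal R$. The complement of the box has probability at most $2ne^{-cn\tau^2}$. Extend $R$ outside the box by clipping each $\varphi_i$ at $\pm2\tau$.

Without clipping, $\|\mm_{a,j}\|_{L^r}\le C_r\rho_a^{1/2}n^{-\lceil j/2\rceil}$ for every fixed $r$. Clipping changes moments by less than any power of $1/n$. So every monomial of $\mathsf N+R$ is bounded in $L^2$. Let $\mathsf N^0+R^0$ be the same variable with $(\omega,\rho)$ set to zero, built from the same Gaussian vector. The same bounds give
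\begin{equation}\label{eq:couple}
 \|\mathsf N+R-\mathsf N^0-R^0\|_{L^2}\le C(|\omega|+|\rho|^{1/2}).
\end{equation}

By \eqref{eq:beta}, $\mathsf N\le C\sum_{a\ge1}(n\mm_{a,1})^2$. The variables $n\mm_{a,1}$ in this sum are Gaussian with small variance, so $\E e^{4\mathsf N}\le C$. Next, $|\partial\mathcal R/\partial\varphi_i|\le Cn^{-1}(\varphi_i^2+n^{-1}\sum_l\varphi_l^2)$. Therefore
\[
 |\nabla_xR|^2\le C\sum_i\min\{x_i^4/n,\ \tau^2x_i^2\}.
\]
The Maurey--Pisier inequality \cite[Theorem~2.2]{Pi} gives
\[
 \E e^{4(R-\E R)}\le\E e^{2\pi^2|\nabla R|^2}\le(1+C/n)^n.
\]
Hence $e^{\mathsf N+R}$ is bounded in $L^2$. The restriction to the box can now be dropped. By \eqref{eq:couple},
\[
 \E e^{\mathsf N+R}=\E e^{\mathsf N^0+R^0}+O(|\omega|+|\rho|^{1/2}).
\]
The first term on the right depends only on $n$, and it is bounded below by Jensen's inequality. This proves \eqref{eq:perK}.
\end{proof}

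\begin{proof}[Proof of Corollary~\ref{cor:regular}]
Here $s=0$, and $y_0$ is the local maximizer of $y\mapsto\cG(\delta_y;\omega)$. By Lemma~\ref{lem:ident}(c),
\[
 V(u,0,b'-b)=\Phi_{b'}(p+u)-\Phi_{b'}(p)+O((|u|+|b'-b|)^A).
\]
Let $\mathcal F(u)$ be the derivative of $V$ in its second argument at $(u,0,0)$. The remaining part of $n^2V$ is a constant plus $O(|u|)$. This proves \eqref{eq:regular}.

Take $\epsilon$ small. In case (i), substitute $u=n^{-1/m}z$. Up to a constant, the exponent is the stated polynomial plus $O(n^{-1/m}(1+|z|^{2m+1}))$. It is at most $C-cz^{2m}$ on the whole range. Summing over the lattice proves (i).

In case (ii), $n^2\Phi(p+u)+nC_n(u)$ has its maximum at a point $u_n$ with $|u_n|\asymp n^{-1/(2m-1)}$. Put $w=n^{m/(2m-1)}(u-u_n)$. Since $-\Phi''(p+u)\asymp u^{2m-2}$ and $C_n''$ is bounded, the exponent lies at least $cw^2-C$ below its value at $u_n$. For $|w|\le\log n$ it is a quadratic with curvature of order one, plus $O(n^{-1/(2m-1)}(1+|w|^3))$. This gives (ii), including the first two moments.
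\end{proof}

\subsection{Proof for a degenerate row maximum}
\begin{proof}[Proof of Theorem~\ref{thm:deg}]
\step{1. Scaling.}
Write $\theta=\bar\theta\one+\varphi$ with $\sum_i\varphi_i=0$. Then
\[
 Z(k,\theta)=Z(k,(p+u)\one+\varphi)\,e^{-\lambda n^2(\bar\theta-p-u)^2/2}.
\]
For $\|\varphi\|_\infty\le6\tau$, \eqref{eq:Z} and Taylor's formula show that $n^{-2}\log Z(k,(p+u)\one+\varphi)$ is a constant plus a polynomial in $\omega$ and the moments of $\varphi$, up to $O(n^{-3})$. Give $u$ weight $1/(2m)$, the $j$th moment weight $j/(2\ell)$, and the other components of $\omega$ weight one.

The moment vectors of bounded centered functions have nonempty interior. So Lemma~\ref{lem:ident}(b) and the upper bound in (DC) exclude monomials of weight less than one. Up to a constant, the part of weight one is $Q$. The lower bound in (DC) gives $Q\le-c(z^{2m}+M_{2\ell})$. Only one monomial of $Q$ contains $M_{2\ell}$, namely $-a_0M_{2\ell}$. Testing on two-point laws with one small atom gives $a_0>0$.

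Put $\varphi=n^{-1/(2\ell)}(x-\bar x\one)$, and replace the Gaussian factor in $\bar\theta$ by $\exp\{-n(\bar x^2+\bar x^{2\ell})\}$. This changes only $c_n$. From now on $\xi(x)=(x,\dots,x^d)$ and $M=n^{-1}\sum_i\xi(x_i)$. Put $L_n=3\tau n^{1/(2\ell)}$, with $\epsilon<1/(2\ell)$. By the proof of \eqref{eq:restrict},
\[
 \Pp_n(E=k)=\{1+O(1/n)\}\,c_n\mathcal I_n(z),\qquad \mathcal I_n(z)=\int_{[-L_n,L_n]^n}e^{nQ_n(z,M)}\,dx.
\]
Here $Q_n$ is the sum of
\[
 \hat Q=Q(z,\text{central moments})-M_1^2-M_1^{2\ell}\le-c(z^{2m}+M_{2\ell})
\]
and of monomials of weights $w>1$ with coefficients $O(n^{1-w})$. H\"older's inequality gives $|M_j|\le M_{2\ell}^{j/(2\ell)}$ for $j\le2\ell$. For $j>2\ell$ we have $|M_j|\le L_n^{j-2\ell}M_{2\ell}$. Hence, on the box and for $|u|\le\tau^B$,
\begin{equation}\label{eq:Qn}
 |Q_n-\hat Q|=o(1+z^{2m}+M_{2\ell}).
\end{equation}

\step{2. Concentration.}
By \eqref{eq:Qn}, the region $z^{2m}+M_{2\ell}>R$ contributes at most $e^{-n(cR-C)}$. Elsewhere $Q_n=\hat Q+o(1)$, and $\hat Q+a_0M_{2\ell}$ is a polynomial in $z$ and $M'=(M_1,\dots,M_{2\ell-1})$.

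Under the density proportional to $e^{-a_0x^{2\ell}}$, the vector $(x,\dots,x^{2\ell-1})$ has all exponential moments. Cram\'er's theorem and Varadhan's lemma therefore give the Laplace upper bound. Jensen's inequality under a product law gives the matching lower bound. Entropy is translation invariant, so maximizers of $\hat Q+\Ent$ are centered. It follows that $n^{-1}\log\mathcal I_n\to\psi$ locally uniformly. This proves the tail bound for every neighborhood $\mathcal O$ of $z_*$.

Let $\E_z$ refer to the normalized integrand, and let $M^*=\int\xi\,d\mu_*$. Fix a small $\delta'>0$. By uniqueness of the maximizer, we can choose $\mathcal O$ and $R$ so that, for $z\in\mathcal O$,
\begin{equation}\label{eq:conc}
 |M'-(M^*)'|\le\delta'/2,\qquad M_{2\ell}\le R,
\end{equation}
outside an event of probability $e^{-cn}$.

Put $M^{(i)}=M-\xi(x_i)/n$, and suppose that $M^{(i)}_{2\ell}\le R$. Expand $nQ_n(z,M^{(i)}+\xi(x)/n)$ in $x$. A monomial of weight $w>1$ contributes nonconstant terms of size at most
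\[
 Cn^{1-w}L_n^{2\ell(w-1)}(1+x^{2\ell})=o(1+x^{2\ell}).
\]
The polynomial $\hat Q$ contributes $-a_0x^{2\ell}+O(1+|x|^{2\ell-1})$. So the conditional density of $x_i$ is at most $Ce^{-cx^{2\ell}}$. We may therefore shrink the box to $[-\log n,\log n]^n$, with relative error $O(1/n)$. We keep the notation $\mathcal I_n$ and $\E_z$. Now \eqref{eq:conc} still holds, and all moments of $x_i$ are bounded.

\step{3. The mean-field equation.}
Let $\mathcal T_n(z,M)$ be the mean of $\xi$ under the density proportional to $\exp\{\nabla_MQ_n(z,M)\cdot\xi(x)\}$ on $[-\log n,\log n]$. Let $\mathcal T$ be the analogue for $\hat Q$ on $\R$; it depends on $M$ only through $M'$. Let $\mathcal D$ be the convex set on which $|M'-(M^*)'|\le\delta'$ and $|M_j|\le(\log n)^j$ for $j\ge2\ell$. On $\mathcal O\times\mathcal D$, we have $\mathcal T_n\to\mathcal T$ uniformly with all derivatives.

The Euler--Lagrange equation gives $\mathcal T(z_*,M^*)=M^*$, and $D_M\mathcal T=\Cov_{\mu_*}(\xi)\nabla^2\hat Q$ at this point. We claim that $\mathrm{Id}-D_M\mathcal T$ is invertible there. Every polynomial perturbation of $\mu_*$ is the sum of an infinitesimal translation and a centered perturbation. The second variation of $\hat Q+\Ent$ is negative on the first, through the term $-M_1^2$. It is negative on the second by nondegeneracy, and there is no cross term. But a nonzero solution of $y=\Cov_{\mu_*}(\xi)\nabla^2\hat Q\,y$ would give the null direction $h=(\nabla^2\hat Q\,y)\cdot(\xi-M^*)$. This proves the claim.

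For small $\delta'$ and $\mathcal O$, the map $M\mapsto M-\mathcal T_n(z,M)$ therefore has a unique zero $M_n(z)$ in $\mathcal D$. Moreover,
\begin{equation}\label{eq:stab}
 |M-M_n(z)|\le C|M-\mathcal T_n(z,M)|,\qquad M\in\mathcal D.
\end{equation}
The function $M_n(z)$ converges in $C^\infty$ to the corresponding zero for $\mathcal T$. That zero is the moment vector of the maximizer defining $\psi(z)$. Define $\psi_n$ by $\psi_n'=\partial_zQ_n(z,M_n(z))$ and $\psi_n(z_*)=\psi(z_*)$. The envelope theorem gives $\psi_n\to\psi$ in $C^\infty(\mathcal O)$.

\step{4. Fluctuations.}
We follow the concentration argument of Chatterjee~\cite{C}. The complement of \eqref{eq:conc} contributes only exponentially small errors. Taylor expansion of the conditional density gives
\[
 \E_z[\xi(x_i)\mid x_{-i}]=\mathcal T_n(z,M^{(i)})+O_{L^2}(1/n).
\]
Put $\varepsilon_i=\xi(x_i)-\E_z[\xi(x_i)\mid x_{-i}]$. For $j\ne i$, the variable $\varepsilon_j$ is within $O_{L^2}(1/n)$ of a function of $x_{-i}$. Hence $\E_z\varepsilon_i\cdot\varepsilon_j=O(1/n)$. Also
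\[
 M-\mathcal T_n(z,M)=n^{-1}\sum_i\varepsilon_i+O_{L^2}(1/n).
\]
By \eqref{eq:stab}, $\E_z|M-M_n|^2=O(1/n)$. Taking expectations in the last display and expanding to second order gives $\E_zM-M_n=O(1/n)$. Therefore
\[
 (\log\mathcal I_n)'(z)=n\E_z\partial_zQ_n(z,M)=n\psi_n'(z)+O(1),
\]
which proves \eqref{eq:deg}.

Suppose that $\psi''(z_*)<0$. Shrink $\mathcal O$ so that $\psi_n''\le-c$, and let $z_n\to z_*$ be the maximizer of $\psi_n$. Put $w=|n\psi_n''(z_n)|^{1/2}(z-z_n)$. This variable lives on a lattice of mesh $O(1/n)$. Its weights are $\exp\{-w^2/2+O(n^{-1/2}(1+|w|^3))\}$, and they are at most $Ce^{-cw^2}$. So its law and its first two moments are within $O(n^{-1/2})$ of those of $\mathcal N(0,1)$. Since $E=Np+Nn^{-1/(2m)}z$, the remaining claims follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pair}]
Write $W=\frac12+w$ and $w=u+\varphi_W(x)+\varphi_W(y)+R(x,y)$, where $\varphi_W$ and the rows of $R$ have mean zero. Put $\Theta(w)=\frac12\{I(\frac12+w)+\log2\}-w^2$. Then $\Theta(w)\ge\frac23w^4$ and $\Theta(w)=\frac23w^4+O(w^6)$. Direct calculation gives
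\begin{align*}
 \Psi(\tfrac12)-\Psi(W)&=(2-\beta)\|\varphi_W\|_2^2+\|R\|_2^2+\textstyle\int\Theta(w),\\
 J(\tfrac12)-J(\tfrac12+y)&=(2-\beta)y^2+2\Theta(y).
\end{align*}
This proves the first two claims.

Let $\beta=2$ and $w_0=u+\varphi(x)+\varphi(y)$. Taking $w=w_0$ gives $S(u,p+u+\varphi)\le\int\Theta(w_0)$. Conversely, the expression minimized in \eqref{eq:S} is at least $\int\{c(w-w_0)^2+\frac23w^4\}$. By convexity this is at least $\int(\frac23w_0^4-Cw_0^6)$. So (DC) holds with $m=\ell=2$, and
\[
 Q=-\tfrac23\iint(z+x+y)^4\,d\mu\,d\mu=-\tfrac23z^4-8z^2M_2-\tfrac{16}3zM_3-\tfrac43M_4-4M_2^2.
\]
This is concave in the moments, so maximizers are nondegenerate. Under linear interpolation of $z$ and of the quantile function of $\mu$, the function $Q$ is strictly concave and the entropy is concave~\cite{Mc}. Hence the maximizer is unique. By symmetry $z_*=0$ and $\mu_*$ is even, so $\mu_*\propto e^{-\mathcal V}$ with $\mathcal V=\frac43x^4+8M_2x^2$.

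The second variation shows that $\psi''(0)$ is $-16M_2$ plus the squared norm of the component of $\frac{16}3x^3$ orthogonal to $x$. That component is also the component of $\mathcal V'$ orthogonal to $x$. Integration by parts gives
\[
 \textstyle\int(\mathcal V')^2d\mu_*=32M_2,\qquad \int x\mathcal V'd\mu_*=\frac{16}3M_4+16M_2^2=1.
\]
Thus $\psi''(0)=16M_2-1/M_2=-16M_4/(3M_2)$. Apply Theorem~\ref{thm:deg}.
\end{proof}

\subsection{Proof of the range of exponents}
\begin{proof}[Proof of Theorem~\ref{thm:exp}]
\step{1. Variance bounds.}
The upper bound follows from the tail bound in Theorem~\ref{thm:main}. For the lower bound, put $\varepsilon_e=X_e-\E[X_e\mid X_{-e}]$. The conditional logits are bounded, so $\Cov(E,\sum_e\varepsilon_e)=\sum_e\E\varepsilon_e^2\ge cn^2$. For $e\ne e'$, the quantity $|\E\varepsilon_e\varepsilon_{e'}|$ is at most the supremum of the mixed difference of $\cH_n$. These suprema sum to $O(n^2)$. Hence $\Var\sum_e\varepsilon_e\le Cn^2$, and the Cauchy--Schwarz inequality proves (i).

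For (ii) we use polynomials in the degree moments $n^{-1}\sum_i\hat d_i^{\,l}$. Products of these moments are multiples of homomorphism counts of star forests, and these are sums of injective counts of quotient graphs. So $n^2$ times such a polynomial is, up to a constant, of the form \eqref{eq:model}, with $b_n$ a smooth function of $1/n$.

\step{2. A model with three row maxima.}
Let $p=q_0=\frac12$, $q_1=\frac14$ and $q_2=\frac34$. For a graphon $W$, put $\vartheta=d_W$, $u=\int\vartheta-p$ and $\vv=\int(\vartheta-p)^2$. Let $q_{a(x)}$ be a point of $\cQ$ nearest to $\vartheta(x)$, and let $\rho_a$ be the measure of $\{a(x)=a\}$. Then $|u|\le\vv^{1/2}$ and $|\rho|\le C\vv$.

Put $\bar I=I+\log2$ and $\varpi(q)=\prod_a(q-q_a)^2$. Let $\phi$ be a polynomial that agrees with $\bar I$ to first order on $\cQ$. Define
\[
 T_0(W)=\int(\phi-C_0\varpi)(\vartheta)-C_0\vv^2.
\]
With $\Lambda(y)=\log\cosh(y/2)$, we have
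\[
 \bar I(\tfrac12+w)\ge yw-\Lambda(y),\qquad \Lambda(y+y')\le\Lambda(y)+\Lambda(y')+|yy'|/4.
\]
Apply the first inequality at $(x,x')$ with $y=I'(q_{a(x)})+I'(q_{a(x')})$. Since $I'(q_0)=0$,
\begin{align*}
 \tfrac12\int\bar I(W)&\ge\int\{\bar I(q_{a(x)})+I'(q_{a(x)})(\vartheta(x)-q_{a(x)})\}\,dx-C|\rho|^2\\
 &\ge\int(\phi-C\varpi)(\vartheta)-C\vv^2.
\end{align*}
For large $C_0$ this gives $\Psi_0(p)-\Psi_0(W)\ge\vv^2$. If $\vv=0$, strict convexity of $I$ shows that only $W=p$ is optimal. So (SP) holds. The row potential is $\phi-C_0\varpi-\bar I$ up to a constant. For large $C_0$ its maximizers are $q_0,q_1,q_2$, and they are nondegenerate.

Let $\cH_n^0$ be $n^2T_0$ evaluated at the degrees $\hat d_i$. Take a large even $A$ in Proposition~\ref{prop:Z}, and regard \eqref{eq:V} as a smooth function of $(u,\rho,1/n)$. Let $V_0$ and $V_1$ be the Taylor polynomials of degree $A$ in $(u,\rho)$ of its coefficients of $n^0$ and $n^{-1}$. By Lemma~\ref{lem:ident}(a) and (c), $V_0(0)=0$ and $\nabla V_0(0)=0$.

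For $a=1,2$, choose a polynomial $\chi_a\ge0$ with $\chi_a(q)=\one_{\{a=a'\}}+O(|q-q_{a'}|^A)$ near each $q_{a'}$. Squares of Hermite interpolants have this property. Put $\hat\rho_a=\int\chi_a(\vartheta)$, so that $0\le\hat\rho_a\le C\vv$.

\step{3. A comparison inequality.}
We claim that there is $C_1$ such that, for every $W$,
\begin{equation}\label{eq:compare}
 \Psi_0(W)-\Psi_0(p)\le V_0(u,\hat\rho)+C_1\vv^{A/2}.
\end{equation}
It suffices to consider small $\vv$. Abbreviate $\cG(\cdot;u,0,0)$ to $\cG$. By \eqref{eq:S} and Lemma~\ref{lem:ident}(b), the left side is at most $\cG(\mu_\vartheta)+O(\vv^{A/2})$.

Let $y_a$ and $\mu^*$ be as in the proof of Theorem~\ref{thm:nondeg}, with $\omega=(u,0,0)$. Put $\varphi(x)=\vartheta(x)-y_{a(x)}$. Expand $\cG$ to second order along the segment of measures from $\mu^*$ to $\mu_\vartheta$.

The first variation at $\mu^*$ is $C^2$-close to $J_\lambda$ and has critical points $y_a$. On the cell of points nearest to $q_a$, the function $J_\lambda$ has its only maximum at $q_a$, and this maximum is nondegenerate. So the first-order term is at most $-c\|\varphi\|_2^2$.

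The second-order term is $\frac12\iint\tilde g(x,x')\varphi(x)\varphi(x')\,dx\,dx'$. Here $\tilde g$ is an average of the mixed derivative of the kernel of the second variation. It is bounded and tends in $L^2$ to the negative constant $-\beta_{00}$ of \eqref{eq:beta} as $\vv\to0$. So this term is at most $o(\|\varphi\|_2^2)$. Therefore
\[
 \cG(\mu_\vartheta)\le V_0(u,\rho)-c\|\varphi\|_2^2+O(\vv^{A/2}).
\]
Finally, $|\hat\rho-\rho|\le C\|\varphi\|_2^2+C\vv^{A/2}$, and $\nabla V_0$ is small near the origin. This proves \eqref{eq:compare}.

\step{4. Prescribing the potential.}
Put $\varrho=1-j(2-\gamma)\in(0,1)$. Choose an integer $h>1/\varrho$ and put $\alpha=h\varrho>1$. Choose an integer $m$ with $2m>h$ and $m(2-\gamma)>1$. Define
\[
 U(u,\rho)=-\frac{(\rho_1+\alpha\rho_2)^{h+1}}{h+1}-\rho_2^2u^{2j}-u^{2m}.
\]
Our model is
\[
 \cH_n^1=\cH_n^0+n^2\{(U-V_0)(u,\hat\rho)-C_1\vv^{A/2}\}-nV_1(u,\hat\rho),
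\]
evaluated at the degrees $\hat d_i$. Let $\Delta_i=\Psi_i(p)-\Psi_i(W)$ be the gaps of the two models. By \eqref{eq:compare},
\[
 \Delta_1\ge-U(u,\hat\rho)\ge c(|u|+|\hat\rho|)^{2m},\qquad \Delta_0\le\Delta_1+C(|u|+|\hat\rho|)\le C\Delta_1^{1/(2m)}.
\]
So the new model satisfies (SP), and Lemma~\ref{lem:loj} holds for it with an exponent independent of $A$. The added leading terms are at least quadratic in $(u,\hat\rho,\vv)$, so the row potential is unchanged. By Lemma~\ref{lem:ident}(c), the new $\Phi$ has $\Phi''(p)=0$.

We can therefore fix $\kappa$, $B$ and a small $\epsilon$ for both models first, and choose $A$ last. For $\theta\in\Omega_\bK$, both conditional laws satisfy \eqref{eq:good} with probability $1-o(1)$. On that event, $\hat\rho=\rho+O(\tau^{\kappa A})$ and $\vv=O(\tau^{2\kappa})$. For large $A$, the ratio of the two partition functions $Z(k,\theta)$ is thus $\exp\{n^2(U-V_0)(u,\rho)-nV_1(u,\rho)+o(1)\}$. Apply \eqref{eq:restrict} to the new model and \eqref{eq:perK} to the old one. For the new model this gives, uniformly for $|u|\le\tau^B$,
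\begin{equation}\label{eq:target}
 \Pp_n(E=k)=c_n\sum_\bK\binom n\bK\exp\{n^2U(u,\rho)+o(1)\}.
\end{equation}

\step{5. The limit law.}
Regard the summands in \eqref{eq:target} as a joint law of $(k,\bK)$. Let $(\bar\rho_0,\bar\rho_1,\bar\rho_2)$ be the probability vector proportional to $(1,e^{-r},e^{-\alpha r})$, where $r$ solves $r=n(\bar\rho_1+\alpha\bar\rho_2)^h$. Since $\alpha>1$, we have $ne^{-hr}\sim r\sim h^{-1}\log n$. Hence
\[
 \bar K:=n\bar\rho_2\sim n^{1-\varrho}(h^{-1}\log n)^\varrho.
\]
By convexity, $n^2(\rho_1+\alpha\rho_2)^{h+1}/(h+1)$ is at least its tangent at $\bar\rho$. The tangent is a constant plus $r(K_1+\alpha K_2)$. Equality holds up to $O(1)$ at a lattice point nearest to $n\bar\rho$, and this point is admissible for small $\epsilon$. For each $\bK$, the sum over $k$ of the remaining factors lies between $c$ and $Cn^2$.

So the law of $\bK$ is at most $n^C$ times the multinomial law with probabilities $\bar\rho_a$. In particular $K_2/\bar K\to1$, and each fixed deviation has probability smaller than any power of $1/n$.

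Given $\bK$, the variable $z=\bar K^{1/j}u$ has weights
\[
 \exp\{-(K_2/\bar K)^2z^{2j}-n^2\bar K^{-2m/j}z^{2m}+o(1)\}.
\]
By the choice of $m$, $n^2\bar K^{-2m/j}\to0$. The mesh of the lattice tends to zero, and its range tends to $\R$ when $B\epsilon<2-\gamma$. This proves (ii) with $\sigma_n=N\bar K^{-1/j}$.
\end{proof}

\appendix
\section{A \L ojasiewicz inequality at a constant graphon}\label{app:loj}
We reduce Lemma~\ref{lem:loj} to step graphons with boundedly many steps. For star models, a bound on the number of steps of optimal graphons was proved in~\cite{KRRS}.

\begin{proof}[Proof of Lemma~\ref{lem:loj}]
Put $\Delta(W)=\hom(C_4,W-p)$, where $C_4$ is the four-cycle. Then $\|W-p\|_\square^4\le\Delta\le1$, and $\Delta$ is a constant plus a linear combination of homomorphism densities. For small $r>0$, let $W_r$ maximize $\Psi+r\Delta$. Compactness and upper semicontinuity give $\|W_r-p\|_\square\to0$ as $r\to0$.

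\step{1. The row equation.}
The Euler--Lagrange equation \cite[Theorem~6.1]{CD} states that $W_r$ is almost everywhere the logistic function of twice the derivative of the energy. Hence $W_r$ takes values in a fixed interval $[c,1-c]$, and almost every row $w=W_r(x,\cdot)$ solves
\[
 w=\mathcal M_r(w):=\sigma(\mathcal L_r(w)).
\]
Here $\mathcal L_r(w)(y)$ is a sum over the oriented edges $(v,v')$ of the graphs $F$ in the energy. Each summand is the density of $F-v$ in $W_r$, with $v'$ pinned at $y$ and a factor $w$ at every other neighbor of $v$, multiplied by the coefficient of $F$.

Thus $\mathcal L_r$ is a sum of multilinear maps with uniformly bounded kernels. All derivatives of $\mathcal M_r:L^2\to L^\infty$ are therefore uniformly bounded on bounded sets.

On bounded subsets of $L^2$, we have $\mathcal L_r(w)-f'(\int w)\to0$ in $L^2$ uniformly. To see this, pair with a test function in the unit ball and truncate both functions at height $R$. The truncation costs $O(1/R)$, and \eqref{eq:count} handles the bounded parts. So $\mathcal M_r$ converges uniformly to $\mathcal M_0(w)=\sigma(f'(\int w))$. By interpolation, all derivatives converge as well, as maps into $L^2$.

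\step{2. Finitely many rows.}
Let $\Pi$ be the projection onto mean-zero functions, so that $\Pi\mathcal M_0=0$. For $q\in[0,1]$ and small $r$, the map $w'\mapsto\Pi\mathcal M_r(q+w')$ is a contraction of the unit ball of $\Pi L^2$. Its fixed point $w'_r(q)$ tends to zero with all its derivatives in $q$. Almost every row therefore equals $q+w'_r(q)$, where $q$ is a zero of
\[
 q-\textstyle\int\mathcal M_r(q+w'_r(q)).
\]
This function converges in $C^\infty[0,1]$ to $q-\sigma(f'(q))$, which is analytic and not identically zero. By Rolle's theorem and compactness, the number of zeros is bounded by some $k_0$ for all small $r$. By symmetry, $W_r$ is a step graphon with at most $k_0$ steps.

\step{3. The finite-dimensional inequality.}
Parametrize such graphons by their block sizes and their values in $[c,1-c]$. On this compact semialgebraic set, $\Psi(p)-\Psi$ and $\Delta$ are analytic. By (SP), the second vanishes wherever the first does. \L ojasiewicz's inequality \cite[Theorem~6.4]{BM} then gives $\Psi(p)-\Psi\ge c\Delta^{L_0}$ on this set, for some $L_0\ge2$. Consequently, for all small $r$,
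\[
 \sup_W\{\Psi(W)+r\Delta(W)\}-\Psi(p)\le\sup_{y\ge0}(ry-cy^{L_0})\le Cr^{L_0/(L_0-1)}.
\]
For an arbitrary graphon $W$, take $r=c'\Delta(W)^{L_0-1}$ with $c'$ small. This gives $\Psi(p)-\Psi(W)\ge c''\Delta(W)^{L_0}$, and the lemma holds with $L=4L_0$.
\end{proof}

\end{document}
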